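# A short proof that unitary groups have finitely many z-classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhunia and Singh proved that a unitary group over a perfect field of characteristic not 2 with finitely many extensions of each degree has finitely many conjugacy classes of centralizers. We give a short proof that uses only linear algebra and elementary field theory, and that also works in characteristic 2. The same argument gives a bijection between the z-classes of $U(n,q)$ and $GL(n,q)$ for $q>n$. We also give short proofs of the Gaussian elimination and spinor norm theorems of Bhunia's thesis.

## 1. Introduction

Two elements of a group lie in the same *z-class* if their centralizers are conjugate. Let $K/F$ be a quadratic Galois extension with conjugation $a\mapsto\bar a$. Hermitian spaces over $K$ are finite-dimensional and non-degenerate, and their forms are linear in the second variable. Fix such a space $(V,B)$ of dimension $n\ge1$, with unitary group $U$.

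**Theorem A.** *If $F$ is perfect and has finitely many extensions of each finite degree, then $U$ has finitely many z-classes.*

For $\operatorname{char}F\neq2$ this is the main finiteness theorem of the thesis [1, Chapter 8].

### Previous proofs

I know of two.

1. Bhunia and Singh [1, 2] treat semisimple and unipotent elements separately and combine the results by Jordan decomposition. They use the Springer–Steinberg description of conjugacy classes, Wall's approximation theorem, Jacobson's theorem on hermitian forms, and Kulkarni's finiteness theorem for $GL_n$ [3]. They distinguish self-reciprocal irreducible factors of the minimal polynomial from reciprocal pairs of factors.

2. Garge and Singh [4] treat all reductive groups, assuming very good characteristic. In type $A_{n-1}$ this excludes the primes dividing $n$. They use finiteness over the algebraic closure (Steinberg, Richardson, Lusztig), Rosenlicht's density theorem, and the Borel–Serre finiteness theorem in Galois cohomology.

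### What is new

The proof in Section 2 uses none of these results. It replaces a unitary operator by an $F$-algebra of self-adjoint operators with the same centralizer. The involution is trivial on this algebra, so reciprocal polynomials never appear, and there is only one kind of indecomposable block. Counting these blocks handles all elements at once, with no separate semisimple and unipotent cases. It also removes the restriction on the characteristic.

The contribution is this route to the theorem; its ingredients are classical. The first step is the Cayley transform. Orthogonal decomposition into cyclic blocks belongs to the theory of pairs of forms; see [5]. Recovering a cyclic block from a linear functional is the algebraic form of the Gelfand–Naimark–Segal construction. For the study of centralizers in the linear case through the algebra generated by a matrix, see Kulkarni [3] and Britnell–Wildon [6].

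The introduction of [1] announces three other theorems. We prove them in Sections 3 and 4, which are not needed for Theorem A.

## 2. Proof of Theorem A

Write $x^*$ for the adjoint of $x\in\operatorname{End}_K(V)$. For an operator or set of operators $X$, write $Z(X)$ for the group of elements of $U$ commuting with $X$.

If $F$ is finite then so is $U$. We may therefore assume $|F|>n$.

### Step 1. Every centralizer is $Z(F[h])$ for a self-adjoint $h$

Let $g\in U$ and fix $z\in K\setminus F$. The scalars $(a+z)/(a+\bar z)$, for $a\in F$, are distinct and have norm 1. One of them is not an eigenvalue of $g$. Dividing $g$ by it does not change $Z(g)$, so we may assume that $y=(1-g)^{-1}$ exists. Then $y^*=(1-g^{-1})^{-1}=1-y$. The operator
$$h=zy+\bar z\,y^*=\bar z+(z-\bar z)(1-g)^{-1}$$
is self-adjoint and commutes with exactly the same operators as $g$. Hence $Z(g)=Z(F[h])$.

### Step 2. The algebras $F[h]$ fall into finitely many isomorphism classes

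Taking adjoints shows that the minimal polynomial $f$ of $h$ over $K$ equals $\bar f$. Thus $f\in F[x]$ and $F[h]\cong F[x]/(f)$, with $\deg f\le n$. This algebra is a product of algebras $F[x]/(p^e)$ with $p$ irreducible.

Let $L=F(\alpha)$, where $p(\alpha)=0$. Then $x\mapsto\alpha+t$ defines an isomorphism
$$F[x]/(p^e)\;\cong\;L[t]/(t^e).\tag{1}$$
Indeed, $p'(\alpha)\ne0$ because $F$ is perfect, so $p(\alpha+t)$ is $t$ times a unit. The map is therefore well defined and injective, and the dimensions agree.

By hypothesis there are finitely many $L$ with $[L:F]\le n$. So there are finitely many products of algebras (1) of total dimension at most $n$.

### Step 3. Each such algebra acts in finitely many ways

Fix $R=F[x]/(f)$. An *$R$-space* is a hermitian space over $K$ on which the $F$-algebra $R$ acts by self-adjoint operators. An isomorphism of $R$-spaces is an $R$-linear isometry. Every $R$-space is an orthogonal sum of *indecomposable* ones, meaning nonzero ones that are not orthogonal sums of two nonzero $R$-spaces.

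For a commutative $F$-algebra $S$, put $S_K=K\otimes_FS$, with conjugation acting on $K$. Define
$$C(S)=S^\times/\{\bar uu:u\in S_K^\times\}.$$

**Lemma 1.** *Let $W$ be an indecomposable $R$-space, and let $S$ be the quotient of $R$ that acts faithfully on it. Then $S$ is local and $W\cong S_K$ as a module. For a given quotient $S$ there are at most $|C(S)|$ such spaces, up to isomorphism.*

*Proof.* An idempotent of $S$ is an orthogonal projection of $W$, so it is $0$ or $1$. Hence $S\cong L[t]/(t^e)$ as in (1).

Choose $v\in W$ with $B(v,t^{e-1}v)\ne0$. Such a vector exists because a hermitian form $H$ vanishing on the diagonal is zero. To see this, expand $H(u+aw,u+aw)=0$ to get $aH(u,w)+\bar aH(w,u)=0$, and take $a=1$ and $a=z$.

Define $\varphi:S\to F$ by $\varphi(s)=B(v,sv)$. Every nonzero ideal of $S$ contains $t^{e-1}$, so the bilinear form $\varphi(ab)$ on $S$ is non-degenerate. Extend $\varphi$ to a $K$-linear map on $S_K$, and let $W_\varphi$ be $S_K$ with the hermitian form $\varphi(\bar ab)$. This form has the same Gram matrix in an $F$-basis of $S$, so it is also non-degenerate. Since
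$$B(av,bv)=\varphi(\bar ab)\qquad(a,b\in S_K),$$
the map $a\mapsto av$ embeds $W_\varphi$ in $W$ as a non-degenerate $R$-stable subspace. Its orthogonal complement is $R$-stable, hence zero. Thus $W\cong W_\varphi$.

Fix one functional $\varphi$ obtained in this way. By non-degeneracy, every $F$-linear functional on $S$ has the form $\varphi_c(s)=\varphi(cs)$ with $c\in S$. It gives a non-degenerate form only if $c$ is a unit. For $u\in S_K^\times$, multiplication by $u$ is an isomorphism $W_{\varphi_{\bar uuc}}\to W_{\varphi_c}$. So only the class of $c$ in $C(S)$ matters. ∎

**Lemma 2.** *For $S=L[t]/(t^e)$ the group $C(S)$ is finite. It is trivial if $F$ is finite.*

*Proof.* Put $\theta=z/(z-\bar z)$, so that $\theta+\bar\theta=1$. For $s\in tS$, the norm of $1+\theta s$ is $1+s+\theta\bar\theta s^2$. Dividing $1+s$ by this norm gives an element of $1+s^2S$. Since $t$ is nilpotent, iteration shows that every element of $1+tS$ is a norm.

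Hence $C(S)$ is a quotient of $C(L)$, which is a quotient of $L^\times/L^{\times2}$. In characteristic 2 the last group is trivial, because $L$ is perfect. Otherwise its nontrivial elements give distinct quadratic extensions of $L$ in a fixed algebraic closure. These all have degree $2[L:F]$ over $F$, so there are finitely many.

If $F$ is finite, then $L_K$ is a finite field or $L\times L$. In both cases the norm maps $L_K^\times$ onto $L^\times$. ∎

The algebra $R$ has finitely many quotients, one for each monic divisor of $f$. By the two lemmas there are finitely many indecomposable $R$-spaces up to isomorphism, and hence finitely many $R$-spaces of dimension $n$.

### Conclusion

By Steps 1 and 2, every centralizer in $U$ is $Z(\rho(R))$, where $R$ belongs to a fixed finite list and $\rho$ is an $R$-space structure on $(V,B)$. An isomorphism between two such structures $\rho,\rho'$ is an element of $U$ conjugating $\rho(R)$ to $\rho'(R)$. It therefore conjugates their centralizers. By Step 3 there are finitely many structures up to isomorphism. This proves Theorem A. ∎

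## 3. The count over finite fields

Let $p(j)$ be the number of partitions of $j$. The following is the counting theorem of [1, Chapter 9] and [2].

**Theorem B.** *For every prime power $q>n$, the groups $U(n,q)$ and $GL(n,q)$ have the same number of z-classes. This number is the coefficient of $x^n$ in*
$$\prod_{d\ge1}\prod_{j\ge1}(1-x^{dj})^{-p(j)}.$$

The coefficient counts Green's *types* [7]. These are the multisets of pairs $(d_i,\lambda_i)$, with $d_i\ge1$ and $\lambda_i$ a nonempty partition, such that $\sum d_i|\lambda_i|=n$. We show that types parametrize the z-classes of both groups.

The underlying correspondence between hermitian matrices and matrices over $\mathbb F_q$ is known. For example, [8, §2] derives it from the Lang–Steinberg theorem. Here Lemmas 1 and 2 suffice.

*Proof.* Let $F=\mathbb F_q$ and $K=\mathbb F_{q^2}$.

**Centralizers correspond to algebras.** Let $h$ be self-adjoint. Since $q^2-q>n$, we can choose $z\in K\setminus F$ with $h-\bar z$ invertible. Then $g=(h-z)(h-\bar z)^{-1}$ is unitary and $K[g]=K[h]$. Together with Step 1, this shows that the centralizers of elements of $U$ are exactly the groups $Z(F[h])$.

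The group $Z(F[h])$ also determines $F[h]$. Indeed, the commutant $D$ of $h$ in $\operatorname{End}_K(V)$ is stable under $*$, so it is spanned over $K$ by self-adjoint elements. By the previous paragraph, each of these is a polynomial in a unitary element of $D$. Thus $Z(F[h])$ generates the $K$-algebra $D$. An operator that commutes with everything commuting with $h$ is a polynomial in $h$ (the double commutant theorem for one matrix). So $D$ determines $K[h]$, whose self-adjoint part is $F[h]$.

The z-classes of $U$ therefore correspond to the $U$-conjugacy classes of algebras $F[h]$.

In the same way, the z-classes of $GL(n,q)$ correspond to the conjugacy classes of algebras $F[a]$ with $a\in M_n(F)$. Here the Cayley transform is replaced by $a\mapsto a-c$, where $c\in F$ is not an eigenvalue of $a$. Such a $c$ exists because $q>n$.

**The algebras are classified by their types.** Write $R=F[h]$ or $F[a]$ as $\prod_iL_i[t]/(t^{e_i})$. There are unique partitions $\lambda_i$ such that the module
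$$M=\bigoplus_i\ \bigoplus_{j\text{ a part of }\lambda_i}L_i[t]/(t^j)$$
satisfies $F^n\cong M$ in the linear case, and $V\cong K\otimes_FM$ in the unitary case. This follows from the theory of elementary divisors and, in the unitary case, Lemma 1. Assign to $R$ the type $\{([L_i:F],\lambda_i)\}$. Conjugate algebras have the same type.

Conversely, the type determines the pair $(R,M)$ up to isomorphism. This is because $F$ has one extension of each degree, and $e_i$ is the largest part of $\lambda_i$. In the unitary case the type also determines the $R$-space $V$, since Lemmas 1 and 2 allow at most one indecomposable for each local quotient of $R$. So algebras of the same type are conjugate.

**Every type occurs.** If $\alpha$ has degree $d$ over $F$, then so do all $q$ elements of $\alpha+F$. Hence there are at least $q/d>n/d$ monic irreducible polynomials of degree $d$. Given a type, we can therefore choose distinct monic irreducibles $p_i$ of degrees $d_i$. Multiplication by $x$ on
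$$M=\bigoplus_i\ \bigoplus_{j\text{ a part of }\lambda_i}F[x]/(p_i^j)$$
realizes the type in the linear case.

On a summand $F[x]/(f)$, let $\varphi$ take the coefficient of $x^{\deg f-1}$ in the remainder modulo $f$. The form $\varphi(ab)$ is non-degenerate, since a nonzero remainder of degree $r$ pairs nontrivially with $x^{\deg f-1-r}$. The orthogonal sum of the spaces $W_\varphi$ makes $K\otimes_FM$ a hermitian space on which $x$ is self-adjoint. This space is isometric to $V$, by Lemmas 1 and 2 with $R=F$. So the type also occurs in the unitary case. ∎

## 4. Gaussian elimination and the spinor norm

The remaining two theorems are in [1, Chapters 6 and 7]; see also [9]. The elimination proof there uses block matrices, ten preparatory statements, and separate algorithms in even and odd dimension. The spinor norm is then computed using Wall's form.

We use one induction, with row operations only. Clearing one hyperbolic pair at a time is a classical idea, and I claim no novelty for it. For related algorithms see Brooksbank [10], Costi [11], and Cohen–Murray–Taylor [12].

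Let $k$ be any field of characteristic not 2. Take a basis $e_1,\dots,e_l,e_{-1},\dots,e_{-l}$ with $l\geq 1$, preceded by $e_0$ in the odd orthogonal case. Let $B$ be the symmetric or alternating form with $B(e_i,e_{-i})=1$ for $i>0$, with $B(e_0,e_0)=2$, and with $B(e_a,e_b)=0$ for $a+b\ne0$. A *similitude with multiplier $\mu\in k^\times$* is a matrix $g$ with $B(gu,gv)=\mu B(u,v)$ for all $u,v$.

Write $E_{b,a}$ for the matrix units. For $a\neq0$ and $s\in k$, the *elementary matrices* are the isometries
$$\begin{aligned}
T_{b,a}(s)&=I+s(E_{b,a}-\eta E_{-a,-b})&&(b\ne0,\pm a),\\
T_{-a,a}(s)&=I+sE_{-a,a}&&\text{(symplectic case)},\\
T_{0,a}(s)&=I+s(E_{0,a}-2E_{-a,0})-s^2E_{-a,a}&&\text{(odd orthogonal case)}.
\end{aligned}$$
Here $\eta=-1$ if $B$ is alternating and $ab<0$, and $\eta=1$ otherwise. In the orthogonal cases we also include the involution $w$ that sends $e_{\pm l}$ to $-e_{\mp l}$ and fixes the other basis vectors.

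These are exactly the matrices of [1, §3.2], reindexed. Each family satisfies $T(s)T(s')=T(s+s')$, so inverses of elementary matrices are elementary.

**Theorem C.** *Every similitude $g$ with multiplier $\mu$ is a product of elementary matrices and a matrix*
$$\operatorname{diag}(\alpha;\ 1,\dots,1,\lambda;\ \mu,\dots,\mu,\mu\lambda^{-1}),\qquad\lambda\in k^\times.$$
*The entry $\alpha$ is present only in odd dimension, and $\alpha^2=\mu$. In the symplectic case $\lambda=1$.*

*Proof.* The matrix $T_{b,a}(s)$ adds $sv_a$ to the coordinate $v_b$ of a vector $v$. It changes no other coordinate except possibly $v_{-a}$, and it fixes $e_{-a}$. This gives the following rule.

> **Clearing.** If $B(v,v)=0$ and $v_a\ne0$ with $a\ne0$, then a product of elementary matrices fixing $e_{-a}$ sends $v$ to $v_ae_a$.

To prove it, use $T_{b,a}$ to make $v_b=0$ for each $b\ne\pm a$. In the orthogonal case we then have $0=B(v,v)=2v_av_{-a}$, so $v_{-a}=0$. In the symplectic case, clear $v_{-a}$ with $T_{-a,a}$.

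Now induct on $l$, multiplying $g$ on the left by elementary matrices. The column $v=ge_1$ is nonzero and isotropic, so $v_a\ne0$ for some $a\ne0$. We first arrange a pivot in position 1.

- If $l\ge2$, we may assume $|a|\ge2$, after applying $T_{2,a}(1)$ if necessary. A suitable $T_{1,a}(s)$ then makes $v_1=1$.
- If $l=1$ and $B$ is alternating, we may assume $v_{-1}\ne0$, after applying $T_{-1,1}(1)$ if necessary. A suitable $T_{1,-1}(s)$ then makes $v_1=1$.
- If $l=1$ and $B$ is symmetric, apply $w$ if necessary to make $v_1\ne0$.

Put $c=v_1$. Clearing gives $ge_1=ce_1$. Since $B(ge_1,ge_{-1})=\mu$, the coordinate of $ge_{-1}$ in position $-1$ is $\mu/c\ne0$. Clearing with this pivot fixes $e_1$ and gives $ge_{-1}=(\mu/c)e_{-1}$.

Now $g$ preserves $\langle e_1,e_{-1}\rangle^\perp$. If $l\ge2$, then $c=1$ and we apply induction to this complement. If $l=1$, put $\lambda=c$. The complement is then $0$ or $ke_0$, and in the latter case $ge_0=\alpha e_0$ with $\alpha^2=\mu$. ∎

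In the orthogonal case put $Q(u)=B(u,u)/2$, and let $\sigma_u$ be the reflection along an anisotropic vector $u$. The *spinor norm* is the homomorphism $\Theta$ from the orthogonal group to $k^\times/k^{\times2}$ with $\Theta(\sigma_u)=Q(u)k^{\times2}$.

**Theorem D.** *If $g$ is orthogonal and is reduced by elementary row or column operations to the diagonal matrix of Theorem C, then $\Theta(g)=\lambda k^{\times2}$.*

*Proof.* Each $T(s)=T(s/2)^2$ is a square, so it has trivial spinor norm. So do $w=\sigma_{e_l+e_{-l}}$ and $\sigma_{e_0}$, because $Q(e_l+e_{-l})=Q(e_0)=1$. Here $\mu=1$, so the diagonal matrix is $w\,\sigma_{e_l+\lambda e_{-l}}$, multiplied by $\sigma_{e_0}$ if $\alpha=-1$. Finally, $Q(e_l+\lambda e_{-l})=\lambda$. ∎

For orthogonal $g$ one can always arrange $\alpha=1$, as in [1], because $\sigma_{e_0}=w\,T_{0,l}(-1)\,T_{0,-l}(-1)\,T_{0,l}(-1)$.
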